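# Hereditary History-Preserving Bisimilarity via Independence: The Decidable Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hereditary history-preserving bisimilarity, known in reversible calculi as forward-reverse bisimilarity, is the canonical equivalence for systems that can undo their actions. It is undecidable for finite-state systems, and the known decidable classes severely restrict communication, concurrency or labelling. This paper determines, for every connected architecture of communicating finite-state processes, whether the equivalence is decidable. The answer depends on one pattern in the independence of channels, which we call a *tangle*. If one of the two systems has no tangle, then the greatest bisimulation is a regular language, and equivalence is decidable in elementary time for each fixed architecture. On every connected architecture with a tangle, it is undecidable. In particular, the problem is decidable for four processes with arbitrary synchronisation and for a server with any number of clients, while it is undecidable for five processes on a ring. With binary channels, it is decidable exactly when the communication graph contains no pentagon, no $K_{2,3}$ and no two disjoint three-vertex paths.

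## 1 Introduction

### Background: Equivalence for Systems That Can Undo

Two reversible systems behave alike if each can match the steps of the other, both forwards and backwards. When events carry communication keys, as in CCSK [23], this requirement is *forward-reverse bisimilarity*. It is the operational form [2, 3] of *hereditary history-preserving* (HHP) *bisimilarity*, which was introduced by Bednarczyk [4] and is the equivalence that open maps yield for true-concurrency models [16].

Aubert, Cecilia, Phillips and Ulidowski [1] showed how much of a reversible system is governed by its independence relation. Under basic axioms this relation is unique on coinitial transitions, and it determines events, causality and conflict. They name history-preserving bisimulations and decision problems as places where this viewpoint should be tried next. We take up the central decision problem of the area: when can one decide whether two finite-state systems are HHP bisimilar?

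Without backward moves, history-preserving bisimilarity is decidable for finite 1-safe Petri nets [24]. With them the question stayed open for a decade, until Jurdziński and Nielsen proved it undecidable (see [17]). Locating the border was then pursued by Fröschle [8, 9]. Decidability is known for systems without communication [10, 12], for systems with transitive independence or bounded asynchrony [8, 11], and for trace-labelled systems [20]. To the best of our knowledge, the general case was open even for two processes that act locally and synchronise with each other.

### A First Example: Three Processes Make a Counter

Take processes $p$, $r$ and $q$. Let action $b$ synchronise $p$ with $r$, and let $c$ synchronise $r$ with $q$. Let $x$ be local to $p$ and $y$ local to $q$. Writing $\rightsquigarrow$ for undoing, an observer can move between histories as follows:

$$(bc)^n b\,x \;\to\; (bc)^n b\,x\,c\,y \;\rightsquigarrow\; (bc)^{n+1}y \;\to\; (bc)^{n+1}y\,b\,x \;\rightsquigarrow\; (bc)^{n+1}b\,x .$$

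The sequence can also be followed in the opposite direction. Some local event is present at every stage, and the opposing system stays committed to the way it matched that event. The observer can therefore carry information up and down a counter.

This works because the channels $\{p,r\}$ and $\{r,q\}$ *overlap*: they intersect, and neither contains the other. We shall see that nested channels store only boundedly much information, whatever runs beside them, and that one counter does no harm. Two independent counters lead to undecidability. So does a ring of five processes, although it has no room for two independent counters. There the observer can replace an event deep in the history while keeping a long counter that is independent of it.

### Overview of the Results: Tangles Mark the Border

An *architecture* lists the sets of processes, called *channels*, that may synchronise. Disjoint channels are *independent*. A *tangle* is a non-empty set $B$ of channels in which every member is independent of two overlapping members of $B$.

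**Theorem 1.1 (Classification).** *Let $H$ be an architecture.*

1. *Suppose that $H$ has no tangle. For every network $N$ over $H$ and every network $N'$ over any architecture, the greatest HHP bisimulation between $N$ and $N'$ is a regular language. HHP bisimilarity of $N$ and $N'$ is decidable, in elementary time for fixed $H$.*
2. *Suppose that $H$ is connected and has a tangle. Then HHP bisimilarity of networks over $H$ is undecidable, even if all synchronisations are labelled $\tau$.*

Some instances, proved in Section 6, are:

| Architecture | HHP bisimilarity |
|---|---|
| At most four processes, arbitrary channels | decidable |
| One server, any number of clients | decidable |
| Five processes on a line | decidable |
| Five processes on a ring | undecidable |
| Two servers sharing three clients | undecidable |
| Six processes on a line | undecidable |

Architecture also matters for a different problem, distributed control with causal memory. That problem is decidable for trees [13] and for four processes [14], and undecidable for six [15]. The two borders differ, since a line of six processes is a tree.

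### Organisation of the Paper

Section 2 recalls networks and HHP bisimilarity. Section 3 reduces tangles to two basic shapes. Sections 4 and 5 prove the two parts of Theorem 1.1, and Section 6 applies it to concrete architectures. Besides the undecidability of halting, we use two classical theorems on traces, both stated in Section 5.1.

## 2 Networks and Their Bisimulations

We fix the model in Section 2.1 and the equivalence in Section 2.2. Both are standard.

### 2.1 Architectures, Networks and Causality

**Definition 2.1 (Architecture).** An *architecture* on a finite set $P$ of processes is a set $H$ of non-empty subsets of $P$, called *channels*, that contains all singletons. It is *connected* if any two processes are joined by a sequence of channels in which consecutive members intersect. Two channels are *independent* if they are disjoint. We write $I(e)$ for the set of channels of $H$ independent of $e$.

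**Definition 2.2 (Network).** A *network* over $H$ gives each process a finite set of local states, one of them initial. It has a finite set of *actions*. An action $a$ has a label, a *domain* $\mathrm{dom}(a)\in H$, and a source and a target local state for each process in its domain. It is enabled when those processes are in their source states, and it moves them to their target states. A *run* is a word of actions executable from the initial global state.

Different actions may share a label, so networks are non-deterministic. The size $|N|$ counts processes, local states and actions. Every finite 1-safe Petri net is a network: its places are the processes, and the domain of a transition is its neighbourhood.

The following notions apply to any word whose letters have domains. Its *events* are its positions. The *causal order* is generated by putting an event below every later event whose domain meets its own. Unordered events are *concurrent*. A word *touches* the processes in the domains of its letters, and it *avoids* $e$ if it touches no process of $e$. A *swap* exchanges two adjacent letters with disjoint domains, and $\equiv$ is the equivalence generated by swaps. We use three elementary facts.

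- **(R1)** Swaps preserve runs, the state reached, and the causal order. Any down-closed set of events can be moved to the front by swaps.
- **(R2)** If $uy$ and $uz$ are runs, and $y$ and $z$ touch disjoint sets of processes, then $uyz$ is a run.
- **(R3)** The causal order between the events of a factor depends only on that factor.

### 2.2 HHP Bisimilarity

Let $N$ and $N'$ be networks, possibly over different architectures. Let $\Gamma$ be the set of pairs consisting of an action of $N$ and an action of $N'$. We write a word over $\Gamma$ as a pair $(u,v)$ of words of equal length. The domain of a letter of $\Gamma$ is that of its *left* component.

**Definition 2.3 (Match).** A *match* is a word $(u,v)\in\Gamma^*$ such that $u$ and $v$ are runs with the same sequence of labels and the same causal order.

In a match, two adjacent letters have disjoint domains on the left iff they do on the right. Hence swaps preserve matches.

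**Definition 2.4 (HHP bisimulation, in the trace form of [11]).** A set $R$ of matches is a *bisimulation* if:

- **(B1)** $R$ is closed under prefixes;
- **(B2)** $R$ is closed under swaps;
- **(B3)** whenever $(u,v)\in R$ and $ua$ is a run, there is $b$ with $(ua,vb)\in R$, and symmetrically.

The union $W=W(N,N')$ of all bisimulations is a bisimulation. We write $u\approx v$ for $(u,v)\in W$. The networks are *HHP bisimilar*, written $N\approx N'$, if $W$ contains the empty word.

Identities, converses and composites of bisimulations are bisimulations. Thus $\approx$ is an equivalence relation on the runs of all networks.

**Remark 2.5 (Keys).** Conditions (B1) and (B2) say that a maximal event may be undone on both sides. In the keyed presentation, each forward step receives a fresh key, and a backward step shows the key that it removes. The keys record which events are matched. They also reveal the causal order, since one event is below another iff it cannot be undone while the other is present. This is why forward-reverse bisimilarity and $\approx$ agree; see [2, 3].

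Being a match is a finite-state property. For an event $i$ of a match $(u,v)$, let $X_i$ be the set of processes touched in $u$ by $i$ and the events above it. Define $X_i'$ likewise in $v$. The *signature* of the match consists of the two global states reached and the set of all pairs $(X_i,X_i')$.

**Lemma 2.6.** *The matches are accepted by a computable deterministic automaton whose states are the signatures and a sink. In particular, if matches $w$ and $\tilde w$ have the same signature, then $wz$ is a match iff $\tilde wz$ is.*

*Proof.* Appending $(a,b)$ to a match gives a match iff both actions are enabled, their labels agree, and for every $i$ the set $X_i$ meets $\mathrm{dom}(a)$ exactly when $X_i'$ meets $\mathrm{dom}(b)$. The new signature is obtained by updating the states, enlarging the pairs that were met by the two domains, and adding the pair $(\mathrm{dom}(a),\mathrm{dom}(b))$. ∎

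## 3 Tangles

The definition of a tangle suits the decidability proof. For undecidability we need concrete patterns, and this section shows that two suffice.

**Definition 3.1.** Two channels *overlap* if they intersect and neither contains the other. A set of channels is *laminar* if no two of its members overlap.

- A *tangle* is a non-empty $B\subseteq H$ such that, for every $e\in B$, the set $B\cap I(e)$ is not laminar.
- A *double overlap* consists of two overlapping pairs whose unions are disjoint.
- A *long hole* is a family of channels $(v_i)_{i\in\mathbb Z_m}$, with $m\ge5$, such that $v_i$ and $v_j$ are independent iff $j=i\pm1$.

**Example 3.2.** The five channels $\{i,i+1\}$ of a ring on $\mathbb Z_5$ form a long hole, with $v_i=\{2i,2i+1\}$. This ring has no double overlap, since an overlapping pair covers at least three processes.

The proof below uses a maximal connected set, as is usual for Dirac-type theorems on chordless cycles (cf. [7]).

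**Proposition 3.3.** *An architecture has a tangle iff it has a double overlap or a long hole.*

*Proof.* ($\Leftarrow$) A double overlap is a tangle. In a long hole, $v_{i-1}$ and $v_{i+1}$ intersect. The channel $v_{i+2}$ meets the first and not the second, and $v_{i-2}$ does the opposite. So $v_{i-1}$ and $v_{i+1}$ overlap, and the hole is a tangle.

($\Rightarrow$) Let $B$ be a minimal tangle, and suppose that there is no double overlap. Write $f\rhd g$ if $f$ meets $g$ and $f\not\subseteq g$. For $C\subseteq B$ let
$$X(C)=\{g\in B : f\rhd g\text{ for all }f\in C\}.$$
Call $C$ *linked* if it is connected in the graph whose edges are the independent pairs.

We first find independent $f,f'\in B$ with $X(\{f,f'\})\ne\emptyset$. Take overlapping $f,g\in B$, and overlapping $h,h'\in B\cap I(f)$. The union $h\cup h'$ meets $g$, since there is no double overlap. It is not contained in $g$, since otherwise $h,h'$ and an overlapping pair in $I(g)$ would form one. Say that $h$ meets $g$. If $h\not\subseteq g$, take $f'=h$. Otherwise $h'$ meets $g$ and $h'\not\subseteq g$, and we take $f'=h'$. In both cases $g\in X(\{f,f'\})$.

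Extend this pair to a maximal linked set $C\subseteq B$ with $X(C)\neq\emptyset$. Since $X(C)$ is disjoint from $C$, it is a proper subset of $B$, and so it is not a tangle. Choose $v\in X(C)$ such that $X(C)\cap I(v)$ is laminar, and choose overlapping $g_1,g_2\in B\cap I(v)$.

Neither $g_k$ belongs to $C$, because all members of $C$ meet $v$. For the same reason, no member of $C$ is contained in $g_k$. Hence either $g_k\in X(C)$, or $g_k$ is independent of some member of $C$. By the choice of $v$ we may assume that $g_1\notin X(C)$. Then $C\cup\{g_1\}$ is linked, and maximality gives $X(C\cup\{g_1\})=\emptyset$. As $g_1\rhd g_2$, it follows that $g_2\notin X(C)$ either.

There is therefore a path $g_1,c_1,\dots,c_k,g_2$ in the independence graph with all $c_i\in C$. Take a shortest one. It has no chords, and $k\ge1$. If $k\ge2$, adding $v$ gives a long hole.

Suppose that $k=1$. We have $c_1\rhd v$. Since $C$ is linked and $|C|\ge2$, some $c\in C$ is independent of $c_1$. This $c$ meets $v$, so $v\not\subseteq c_1$. Thus $v$ and $c_1$ overlap, and together with $g_1,g_2$ they form a double overlap, a contradiction. ∎

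## 4 Decidability in the Absence of Tangles

Fix an architecture $H$. Throughout this section $N$ is a network over $H$, and $N'$ is arbitrary. We show that $W$ has finitely many residuals when $H$ has no tangle. Section 4.1 introduces the invariant and two ways of propagating it. Section 4.2 treats nested channels, which is the main step. Section 4.3 combines the results.

### 4.1 Tame Sets of Channels

For $w\in\Gamma^*$ let $\mathrm{res}(w)=\{z : wz\in W\}$. This residual is non-empty iff $w\in W$, and it is unchanged by swaps in $w$. Moreover, $\mathrm{res}(w)$ and $z$ determine $\mathrm{res}(wz)$. For $A\subseteq H$, let $\Gamma_A$ be the set of letters with domain in $A$, and write $\Gamma_e$ for $\Gamma_{\{e\}}$.

**Notation 4.1.** A quantity is *bounded* if it is at most $g(|N|+|N'|)$, where $g$ is an elementary function depending only on $H$. For instance, there are boundedly many signatures.

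**Definition 4.2 (Tameness).** A set $A\subseteq H$ is *tame* if, for all $N$, $N'$ and $w\in\Gamma^*$, the set $\{\mathrm{res}(wz) : z\in\Gamma_A^*\}$ has bounded size.

The bound is uniform in $w$. The residuals themselves are languages over the whole of $\Gamma$, so they account for all later interaction with channels outside $A$. The empty set is tame.

**Lemma 4.3.** *Let $A$ be tame and $e\in H$. As $w$ ranges over $\Gamma^*$ and $\mathcal P$ over all sets of languages, there are boundedly many languages of the form*
$$\{z\in\Gamma_A^* : \mathrm{res}(wz)\in\mathcal P\}\qquad\text{or}\qquad\{z\in\Gamma_A^*\Gamma_e : \mathrm{res}(wz)\in\mathcal P\}.$$

*Proof.* A language of the first form is accepted by a deterministic automaton whose states are the residuals $\mathrm{res}(wz)$. There are boundedly many automata of bounded size. A language of the second form is given by one language of the first form for each possible last letter. ∎

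**Proposition 4.4 (Independent union).** *If $A_1$ and $A_2$ are tame, and every channel of $A_1$ is independent of every channel of $A_2$, then $A_1\cup A_2$ is tame.*

*Proof.* Every word over $\Gamma_{A_1\cup A_2}$ is equivalent to some $z_1z_2$ with $z_k\in\Gamma_{A_k}^*$. There are boundedly many values of $\mathrm{res}(wz_1)$, and each leads to boundedly many values of $\mathrm{res}(wz_1z_2)$. ∎

**Definition 4.5 (Primes and boundaries).** A word is *$e$-prime* if its last event has domain $e$ and is above all its other events. The *boundary* of an $e$-prime $\pi\in W$ is
$$S(\pi)=\mathrm{res}(\pi)\cap\Gamma_{I(e)}^* .$$

The boundary consists of the continuations after which the last event of $\pi$ can still be undone. If $w$ ends with a letter of $\Gamma_e$, then moving the causal past of that event to the front gives
$$w\equiv\pi y,\qquad \pi\text{ is $e$-prime},\quad y\in\Gamma_{I(e)}^*. \tag{1}$$

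**Lemma 4.6 (Boundaries determine residuals).** *Let $\pi,\tilde\pi\in W$ be $e$-prime and have the same signature. If $S(\pi)\subseteq S(\tilde\pi)$, then $\mathrm{res}(\pi)\subseteq\mathrm{res}(\tilde\pi)$.*

*Proof.* Let $R$ consist of $W$ and all words equivalent to $\tilde\pi z$ for some $z\in\mathrm{res}(\pi)$. It suffices to show that $R$ is a bisimulation. Its members are matches by Lemma 2.6, and (B2) holds by construction. For (B3), the words $\pi z$ and $\tilde\pi z$ reach the same states, so an answer that works after $\pi z$ also works after $\tilde\pi z$.

For (B1), let $x\equiv\tilde\pi z$ with $z\in\mathrm{res}(\pi)$, and delete the last letter of $x$. The deleted event is maximal in $\tilde\pi z$. If it lies in $z$, then $z\equiv z'\gamma$, where $\gamma$ is that event. In this case $z'\in\mathrm{res}(\pi)$, and the shortened word is equivalent to $\tilde\pi z'$.

Otherwise the deleted event is the last event of $\tilde\pi$. Its maximality gives $z\in\Gamma_{I(e)}^*$, so $z\in S(\pi)\subseteq S(\tilde\pi)$. Then $x\in W$, and all prefixes of $x$ lie in $W$. ∎

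**Proposition 4.7 (Adding a channel with tame surroundings).** *If $A$ and $I(e)$ are tame, then so is $A\cup\{e\}$.*

*Proof.* By Lemma 4.3 for $I(e)$, the $e$-primes of $W$ have boundedly many boundaries. By Lemma 4.6 they have boundedly many residuals.

Consider $wz\in W$ with $z\in\Gamma_{A\cup\{e\}}^*$. The words $z\in\Gamma_A^*$ contribute boundedly many residuals. For any other $z$, apply (1) at its last letter from $\Gamma_e$. This gives $wz\equiv\pi yz'$, with $\pi$ an $e$-prime, $y\in\Gamma_{I(e)}^*$ and $z'\in\Gamma_A^*$. There are boundedly many possibilities, successively, for $\mathrm{res}(\pi)$, $\mathrm{res}(\pi y)$ and $\mathrm{res}(\pi yz')$. ∎

### 4.2 Nested Channels

In this subsection $A$ is tame and all its channels are subsets of a channel $e$. We show that $A\cup\{e\}$ is tame with *no assumption on $I(e)$*. The boundaries may now be arbitrarily complicated languages, so we cannot count them as before. Instead we use the symmetry and transitivity of $\approx$ to bound how often they change.

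A *block* is a word of $\Gamma_A^*\Gamma_e$. A *left block* is a word of actions of $N$ with domains in $A$, followed by one action with domain $e$. If $\pi$ is $e$-prime and $\sigma$ is a block, then $\pi\sigma$ is $e$-prime. Also $\sigma y\equiv y\sigma$ for all $y\in\Gamma_{I(e)}^*$. Hence, whenever $\pi\sigma\in W$, conditions (B1) and (B2) give
$$S(\pi\sigma)\subseteq S(\pi). \tag{2}$$

We begin by comparing $N$ with itself. For an $e$-prime run $u$ of $N$, let $D(u)$ be the boundary of $(u,u)$ in $W(N,N)$:
$$D(u)=\{(y,y') : y\text{ avoids }e\text{ and }uy\approx uy'\}.$$

**Lemma 4.8.** *Let $u_0,u_1,\dots$ be runs of $N$, where $u_0$ is $e$-prime and $u_{i+1}=u_is_i$ for left blocks $s_i$. Then $D(u_{i+1})\ne D(u_i)$ for boundedly many $i$.*

*Proof.* We work in $W(N,N)$ and write $D_i=D(u_i)$. These sets decrease, by (2). Call a language $L\subseteq\Gamma^*$ *reflexive* if, whenever $(y,y')\in L$ and $y$ avoids $e$, also $(y',y')\in L$. Define two sets of blocks:
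$$C_i=\{\sigma : \mathrm{res}((u_i,u_i)\sigma)\cap\Gamma_{I(e)}^*=D_{i+1}\},\qquad U_i=\{\sigma : \mathrm{res}((u_i,u_i)\sigma)\text{ is reflexive}\}.$$
The *colour* of $i$ consists of $C_i$, $U_i$ and the signature of $(u_i,u_i)$. By Lemma 4.3 there are boundedly many colours. It is therefore enough to prove that $D_{j+1}=D_j$ whenever some $i<j$ has the colour of $j$. Fix such $i$ and $j$, and put $s=s_j$.

Since $D_j\subseteq D_i$, Lemma 4.6 gives, for all words $x$ and $x'$,
$$u_jx\approx u_jx'\quad\Longrightarrow\quad u_ix\approx u_ix'. \tag{3}$$
Since $(s,s)\in C_j=C_i$, we also have
$$D_j\subseteq D_{i+1}=D(u_is). \tag{4}$$

*Claim: if $u_js\approx u_js'$, then $(s,s')\in U_i$.*

Suppose that $u_isy\approx u_is'y'$, where $y$ avoids $e$. We must show that $u_isy'\approx u_is'y'$. The runs $u_i$ and $u_j$ reach the same state, so $u_js'y'$ is a run. By (B3) there is $y''$ with
$$u_jsy''\approx u_js'y'.$$
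By (R3), the words $sy$, $s'y'$ and $sy''$ have the same causal order. No event of $y$ is above the last event of $s$. The same therefore holds for $y''$, so $y''$ avoids $e$. Now (2), applied to the block $(s,s')$, gives $(y'',y')\in D_j$. From (4) we get $u_isy''\approx u_isy'$, and from (3) we get $u_isy''\approx u_is'y'$. Hence $u_isy'\approx u_is'y'$, which proves the claim.

Finally, let $(y,y')\in D_j$. By (R2), $u_jys$ is a run, so $u_jys\approx u_jy's'$ for some $s'$. Swapping gives
$$u_jsy\approx u_js'y'.$$
In particular $u_js\approx u_js'$, so $(s,s')\in U_i=U_j$ by the claim. Reflexivity gives $u_jsy'\approx u_js'y'$. Hence $u_jsy\approx u_jsy'$, that is, $(y,y')\in D_{j+1}$. ∎

We now return to an arbitrary $N'$.

**Lemma 4.9.** *Let $\pi_0,\pi_1,\ldots\in W$, where $\pi_0$ is $e$-prime and $\pi_{i+1}=\pi_i\sigma_i$ for blocks $\sigma_i$. Then $S(\pi_{i+1})\ne S(\pi_i)$ for boundedly many $i$.*

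*Proof.* Write $\pi_i=(u_i,v_i)$ and $\sigma_i=(s_i,t_i)$. Discard the indices $i$ with $D(u_{i+1})\ne D(u_i)$. Discard also those for which $t_i$ touches a process not touched by $t_0\cdots t_{i-1}$. By Lemma 4.8, only boundedly many indices are discarded.

Take a remaining $i$, and let $(y,y')\in S(\pi_i)$. The events of $y$ are concurrent with those of $s_0\cdots s_{i-1}$. So the events of $y'$ are concurrent with those of $t_0\cdots t_{i-1}$, and $y'$ shares no process with $t_i$. By (R2), $v_{i+1}y'$ is a run. By (B3) there is $y''$ with $u_{i+1}y''\approx v_{i+1}y'$.

No event of $y'$ is above the last event of $t_i$, so $y''$ avoids $e$. By (2) we have $u_iy''\approx v_iy'\approx u_iy$. Thus $(y,y'')\in D(u_i)=D(u_{i+1})$, and
$$u_{i+1}y\approx u_{i+1}y''\approx v_{i+1}y'.$$
This shows that $(y,y')\in S(\pi_{i+1})$. ∎

**Proposition 4.10 (Adding an enclosing channel).** *If $A$ is tame and all its channels are subsets of $e\in H$, then $A\cup\{e\}$ is tame.*

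*Proof.* First fix an $e$-prime $\pi\in W$. We show that $\mathrm{res}(\pi\rho)$ takes boundedly many values as $\rho$ ranges over products of blocks. For each non-empty value choose $\rho$ with as few blocks as possible. The residuals after successive blocks are then distinct, since a repetition could be cut out. By Lemma 4.6, the corresponding pairs of a signature and a boundary are distinct too. By Lemma 4.9, the number of blocks is bounded. Since $A$ is tame, one block leads from any residual to boundedly many others. The assertion follows.

Now fix $w$, and consider $wz\in W$ with $z\in\Gamma_{A\cup\{e\}}^*$. The words $z\in\Gamma_A^*$ contribute boundedly many residuals. Any other $z$ has the form $\sigma\rho z'$, with $\sigma$ a block, $\rho$ a product of blocks and $z'\in\Gamma_A^*$. As $\mathrm{res}(w\sigma)$ takes boundedly many values, it suffices to treat one fixed $\sigma$.

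Write $w\sigma\equiv\pi y$ as in (1). Then $wz\equiv\pi\rho yz'$, where $\pi$ and $y$ are fixed. There are boundedly many values of $\mathrm{res}(\pi\rho)$. Each determines $\mathrm{res}(\pi\rho y)$, which leads to boundedly many values of $\mathrm{res}(\pi\rho yz')$. ∎

**Corollary 4.11.** *Every laminar set of channels is tame, in any architecture.*

*Proof.* We use induction on the size of the laminar set $A$. If $A\neq\emptyset$, let $e$ be a maximal member. Every member of $A$ is contained in $e$ or disjoint from it. If some member is disjoint from $e$, apply Proposition 4.4 to these two parts. Otherwise apply Proposition 4.10 to $A\setminus\{e\}$. ∎

### 4.3 Regularity and the Decision Procedure

*Proof of Theorem 1.1(1).* Let $B$ be the set of channels $e$ for which $I(e)$ is not tame, and suppose that $B\ne\emptyset$. Since $B$ is not a tangle, $B\cap I(e)$ is laminar for some $e\in B$. This set is tame by Corollary 4.11. The remaining channels of $I(e)$ lie outside $B$, so Proposition 4.7 lets us add them one at a time. Thus $I(e)$ is tame, a contradiction.

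Hence every $I(e)$ is tame. Starting from $\emptyset$, Proposition 4.7 shows that $H$ is tame. Taking $w$ empty in Definition 4.2, we find that $W$ has boundedly many residuals. It is therefore accepted by a deterministic automaton of bounded size.

To decide whether $N\approx N'$, enumerate the deterministic automata up to that size, and test whether one accepts a bisimulation containing the empty word. The test uses the product with the automaton of Lemma 2.6. Inclusion in the set of matches, (B1) and (B3) are conditions on its reachable states and their outgoing transitions. Condition (B2) requires that, from each reachable state, two letters with disjoint domains lead in either order to states accepting the same language. All of this takes elementary time. ∎

## 5 Undecidability in the Presence of a Tangle

Throughout this section $H$ is connected. Section 5.1 reduces a game with parity tests to HHP bisimilarity. Sections 5.2 and 5.3 show that this game is undecidable on a double overlap and on a long hole.

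### 5.1 Parity Boards

We need two results about a finite alphabet whose letters have domains.

**Theorem 5.1 (Zielonka [25]).** *Let $L$ be regular and closed under swaps. One can construct finite sets of local states, an initial global state, and for each letter a total transition function on the tuples of local states of its domain, such that the global state reached by a word determines whether it belongs to $L$.*

A non-empty word $x$ is an *iterative factor* of $L$ if $ux^*v\subseteq L$ for some $u$ and $v$. It is *connected* if its letters cannot be split into two non-empty classes touching disjoint sets of processes.

**Theorem 5.2 (Métivier [18], Ochmański [22]; see [21] for the construction).** *If $L$ is regular and all its iterative factors are connected, then the closure of $L$ under swaps is regular, and an automaton for it is computable.*

**Definition 5.3 (Board, strategy).** A *board* is a finite alphabet $\Theta$ with domains in $H$, together with finitely many *tests* $(L,T,c)$. Here $L\subseteq\Theta^*$ is regular and closed under swaps, $T$ is a set of letters that occur in every word of $L$, and $c\in\mathbb Z_2$.

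We view $x\in(\Theta\times\mathbb Z_2)^*$ as an assignment of bits to the events of its projection $t\in\Theta^*$. If $t\in L$, let $\mathrm{val}_T(x)$ be the sum of the bits at the last occurrences of the letters of $T$. The word $x$ *passes* if $\mathrm{val}_T(x)=c$ for every test with $t\in L$.

A *strategy* is a non-empty set $F$ of passing words that is closed under prefixes and swaps, and such that for all $x\in F$ and $\theta\in\Theta$ there is a bit $i$ with $x(\theta,i)\in F$.

We say that $F$ *allows* the assignments that it contains. By (R1), strategies have the following property.

- **(E)** Let $t$ be a down-closed part of $t'$. Every allowed assignment on $t$ extends to one on $t'$, and every allowed assignment on $t'$ restricts to one on $t$.

The reduction compares a homogeneous and an inhomogeneous version of the tests, in the manner of Cai, Fürer and Immerman [5].

**Proposition 5.4.** *From a board one can compute networks $N_0$ and $N_1$ over $H$, with all non-local actions labelled $\tau$, such that $N_0\approx N_1$ iff the board has a strategy.*

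*Proof.* For $k\in\{0,1\}$ and $x\in(\Theta\times\mathbb Z_2)^*$, let $\chi_k(x)$ be the vector with one entry for each test $(L,T,c)$. The entry is $\mathrm{val}_T(x)+kc$ if the projection of $x$ lies in $L$, and $\bot$ otherwise. If $x$ and $x'$ have the same projection, let $x+x'$ be their bitwise sum. Then
$$\chi_0(x)=\chi_1(x')\quad\Longleftrightarrow\quad x+x'\text{ passes}. \tag{5}$$

The preimages of the values of $\chi_k$ are regular and closed under swaps. By Theorem 5.1 and a product construction, there is a system of local states whose global state determines $\chi_k$. We also let each process remember the last letter of $\Theta$ in which it took part. The network $N_k$ has four kinds of action.

1. *Play.* The transitions of this system, labelled $\tau$. Each letter $(\theta,i)$ can be played as long as no process in its domain has stopped.
2. *Stop.* Each process $p$ can stop once, by a local action. Its label consists of $p$ and the letter that $p$ remembers, if any.
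3. *Pool.* Fix channels $e_1,\dots,e_r$ that cover $P$, with consecutive members intersecting. They exist because $H$ is connected. There is a $\tau$-labelled step on each $e_j$, and a stopped process takes part, in order, in the steps whose channel contains it. The participants share what they know about the states in which processes stopped.
4. *Report.* After step $r$, a fixed member of $e_r$ knows the whole global state. It performs one local action, labelled by the value of $\chi_k$.

Given a strategy $F$, relate two runs of equal length when the following hold. At each position they both play the same letter of $\Theta$, or both stop the same process, or both perform the same pooling step, or both report. Moreover, their played words satisfy $x+x'\in F$.

Domains agree position by position, so the causal orders agree. The labels agree too, by (5) in the case of reports. Conditions (B1) and (B2) are inherited from $F$. For (B3), a play $(\theta,i)$ is answered by $(\theta,i+i')$, where $F$ supplies $i'$. All other steps are enabled on both sides together. Hence $N_0\approx N_1$.

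Conversely, suppose that $N_0\approx N_1$. Let $R$ be the set of matches in $W$ consisting of plays only. From such a match, a play can only be answered by a play, since no other $\tau$-action is enabled.

Matched plays carry the same letter of $\Theta$. By (B1) it is enough to check this at the last position. Let the left letter be $\theta$, and stop a process $p\in\mathrm{dom}(\theta)$ on the left. The answer is a stop labelled $(p,\theta)$ that lies above the last play on the right. These two events are adjacent, so that play involves $p$, and its letter is $\theta$.

Let $F$ consist of the sums $x+x'$ of the played words of the matches in $R$. The closure and extension properties follow from (B1)–(B3). To see that $x+x'$ passes, stop all processes on the left, then pool and report. The labels force the right side to do the same. Thus $\chi_0(x)=\chi_1(x')$, and (5) applies. ∎

### 5.2 Double Overlaps

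We use two copies of the counter from the introduction. Inspecting neighbouring counter values by concurrent events goes back to Jurdziński, Nielsen and Srba [17], and also underlies Gimbert's six-process construction [15]. Our two counters may be far apart in $H$, so no single event can represent both values. We represent a configuration by the *sum* of two bits, one on each counter.

**Proposition 5.5.** *If $H$ has a double overlap, then it is undecidable whether a board has a strategy.*

*Proof.* We reduce from the halting problem for deterministic two-counter machines started with zero counters [19]. A step depends only on the state and on which counters are zero, and changes each counter by at most one. By splitting steps in two, we may assume the following.

- The states form two classes $Q_0$ and $Q_1$, and every step changes class.
- Steps from $Q_0$ decrease no counter, and steps from $Q_1$ increase none.
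- Configurations in the halting state have no successor.

*The board.* For $k=1,2$, take letters $b_k$ and $c_k$ whose domains form the $k$-th overlapping pair. Choose processes $p_k\in\mathrm{dom}(b_k)\setminus\mathrm{dom}(c_k)$ and $q_k\in\mathrm{dom}(c_k)\setminus\mathrm{dom}(b_k)$. For every state $s$ add a *probe* letter $x_{k,s}$, local to $p_k$ if $s\in Q_0$ and local to $q_k$ if $s\in Q_1$. Put
$$t_k(s,n)=\begin{cases}(b_kc_k)^n\,b_k\,x_{k,s}&\text{if }s\in Q_0,\\ (b_kc_k)^n\,x_{k,s}&\text{if }s\in Q_1.\end{cases}$$
For a configuration $\gamma=(s,n_1,n_2)$, let $t(\gamma)=t_1(s,n_1)\,t_2(s,n_2)$.

Suppose that one of $\gamma=(s,n_1,n_2)$ and $\gamma'=(s',n_1',n_2')$ is the successor of the other, where $s\in Q_0$. Then $n_k'-n_k\in\{0,1\}$, and we put
$$t(\gamma,\gamma')=\prod_{k=1,2}(b_kc_k)^{n_k}\,b_k\,c_k^{\,n_k'-n_k}\,x_{k,s}\,x_{k,s'} .$$
In this word the causal pasts of the probes, each including the probe itself, are $t_k(s,n_k)$ and $t_k(s',n_k')$. So both $t(\gamma)$ and $t(\gamma')$ are down-closed parts of it.

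The tests prescribe the sum of the bits of all probes, in the following words and their equivalents:

- the sum is $1$ in $t(\gamma)$ for the initial configuration $\gamma$;
- the sum is $0$ in $t(\gamma)$ for every halting $\gamma$;
- the sum is $0$ in every $t(\gamma,\gamma')$.

Grouping these words by their probe letters gives finitely many tests. Each group is regular, because being a successor depends only on the states, the differences $n_k'-n_k$, and zero tests. Its iterative factors use only $b_k$ and $c_k$ for a single $k$, so Theorem 5.2 applies.

*If the machine halts, there is no strategy.* Suppose that $F$ is one. Call $\gamma$ *odd* if $F$ allows an assignment on $t(\gamma)$ whose probe bits sum to $1$. The initial configuration is odd. By (E) and the third test, the successor of an odd configuration is odd. So a halting configuration is odd, contrary to the second test.

*If the machine does not halt, there is a strategy.* Let $h(\gamma)=0$ if the computation from $\gamma$ reaches the halting state, and $h(\gamma)=1$ otherwise. By determinism, $h$ takes the same value on a configuration and its successor.

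In any word, call an occurrence of $x_{k,s}$ *proper, with value $n$*, if its causal past is $t_k(s,n)$. Each process carries at most one proper probe, since an earlier probe would lie in the past of a later one. Let $F$ consist of the assignments satisfying this condition: whenever $x_{1,s}$ and $x_{2,s}$ have proper occurrences, with values $n_1$ and $n_2$, their bits sum to $h(s,n_1,n_2)$.

The set $F$ contains the empty word and is closed under prefixes and swaps. A new event is subject to at most one condition, which can be met by choosing its bit. The first two tests are passed by the definition of $h$. The third is passed because $h(\gamma)+h(\gamma')=0$. ∎

### 5.3 Long Holes

Fix a long hole $(v_i)_{i\in\mathbb Z_m}$. We store the tape of a Turing machine in a history, one cell for each level of its Cartier–Foata normal form [6]. A deep cell can be changed only when it holds a maximal event. Lemma 5.7 shows that the higher levels can always be rearranged to allow this, without losing their contents.

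**Definition 5.6 (Tower).** A *tier* is a set $K=\{i\}$ or $K=\{i,i+1\}$ in $\mathbb Z_m$. Let $\mathrm{next}(K)$ be the set of $j\notin K$ such that $v_j$ meets $v_i$ for some $i\in K$. It is an arc of the cycle $\mathbb Z_m$:
$$\mathrm{next}(\{i\})=\mathbb Z_m\setminus\{i-1,i,i+1\},\qquad \mathrm{next}(\{i,i+1\})=\mathbb Z_m\setminus\{i,i+1\}.$$
A *tower* of height $n\ge1$ is a sequence of tiers $K_1,\dots,K_n$ with $K_{l+1}\subseteq\mathrm{next}(K_l)$. A *move* turns one tower into another of the same height by adding or deleting one element $j$ of a tier. It requires $v_j$ to be independent of $v_i$ for every $i$ in a higher tier.

**Lemma 5.7.** *Let $0\le l\le n$. Two towers of height $n$ with the same first $l$ tiers are joined by moves that leave those tiers unchanged.*

*Proof.* We use downward induction on $l$, the case $l=n$ being trivial. Let $l<n$. The possible values of $K_{l+1}$ are the vertices and edges of the arc $\mathrm{next}(K_l)$, or of the whole cycle if $l=0$. By the inductive hypothesis, towers that also share $K_{l+1}$ are joined.

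Suppose that $\{i\}$ and $\{i,i+\epsilon\}$ are both possible, with $\epsilon=\pm1$. It remains to join some tower using the first to some tower using the second. Above either tier, place the singletons
$$\{i+2\epsilon\},\ \{i\},\ \{i+2\epsilon\},\ \{i\},\ \dots$$
up to height $n$. Both results are towers. They differ by a move, since $v_{i+\epsilon}$ is independent of $v_i$ and of $v_{i+2\epsilon}$. ∎

We also need Turing machines in a form that rewrites one cell at a time.

**Lemma 5.8.** *From a deterministic Turing machine $M$ one can compute an alphabet $\Delta$, regular sets $\mathrm{Init},\mathrm{Halt}\subseteq\Delta^+$ and a length-preserving partial function $\varphi$ on $\Delta^+$ such that:*

- *$\varphi$ changes exactly one position, and its graph is regular over $\Delta\times\Delta$;*
- *$\varphi$ is undefined on $\mathrm{Halt}$;*
- *$M$ halts on the empty input iff iterating $\varphi$ leads from some word of $\mathrm{Init}$ into $\mathrm{Halt}$.*

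*Proof.* Let $\mathrm{Init}$ and $\mathrm{Halt}$ be the initial and halting configurations on finite tapes of all lengths. Write the scanned cell as a pair $(q,a)$. Split a right-moving instruction $\delta$, which writes $a'$ and enters $q'$, into three steps:
$$(q,a)\,b\;\to\;(q,a)\,[\delta,b]\;\to\;a'\,[\delta,b]\;\to\;a'\,(q',b).$$
Treat left moves symmetrically. The function is undefined on halting and ill-formed words, and when the head would leave the tape. ∎

**Proposition 5.9.** *If $H$ has a long hole, then it is undecidable whether a board has a strategy.*

*Proof.* Take $M$ and $\varphi$ as in Lemma 5.8.

*The board.* Let $\Theta=\mathbb Z_m\times\Delta$, where $(i,a)$ has domain $v_i$. A *decorated tower* attaches a symbol of $\Delta$ to each element of each tier. Listing its elements tier by tier gives its *word* over $\Theta$. A *reading* of it is a word of $\Delta^n$ obtained by choosing one symbol from each tier. It is *legal* if it has a single reading, or exactly two readings of the form $d$ and $\varphi(d)$.

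The tests apply to the words of the following towers and their equivalents:

- in a legal tower with two top events, their bits sum to $0$;
- in a tower with one top event and a single reading, lying in $\mathrm{Init}$, the top bit is $1$;
- in a tower with one top event and a single reading, lying in $\mathrm{Halt}$, the top bit is $0$.

Grouping the words by their top letters gives finitely many tests. Each group is regular, since an automaton can read the tiers in order while checking $\mathrm{next}$ and the condition on readings.

To apply Theorem 5.2, suppose that an iterative factor $x$ is disconnected. Its indices in $\mathbb Z_m$ split into two non-empty classes, with every index of one adjacent on the cycle to every index of the other. A cycle of length $m\ge5$ contains no $4$-cycle, so one class is a singleton $\{j\}$. Then $xx$ contains two occurrences of the index $j$ separated only by letters independent of $v_j$.

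This is impossible in the word of a tower. The tier below the second occurrence contains some $i\ne j$ such that $v_i$ meets $v_j$. That tier cannot also contain $j$, so this $i$ lies between the two occurrences.

*If $M$ does not halt, there is a strategy.* For $d\in\Delta^+$, let $h(d)=0$ if iterating $\varphi$ leads from $d$ into $\mathrm{Halt}$, and $h(d)=1$ otherwise. Then $h(\varphi(d))=h(d)$ whenever $\varphi(d)$ is defined, and $h=1$ on $\mathrm{Init}$.

In any word over $\Theta$, give each event the bit $\min h(d)$, where $d$ ranges over the symbol sequences of the longest causal chains ending at that event. This bit depends only on the causal past of the event. The resulting set of assignments therefore has the closure and extension properties of a strategy.

In the word of a tower, events of the same tier are concurrent, and every event outside the first tier is above an event of the preceding tier. So each longest chain ending at a top event spells a reading. As $h$ is constant on the readings of a legal tower, all tests are passed.

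*If $M$ halts, there is no strategy.* Suppose that $F$ is one. Call a legal tower *odd* if $F$ allows an assignment on its word in which some top event has bit $1$. By the first test, all top events then have bit $1$.

Suppose that two legal towers differ by a move, with the same symbols on their common elements. The smaller word is a down-closed part of the larger, and they share a top event. By (E), one tower is odd iff the other is.

In the moves of Lemma 5.7, give each added element the symbol already present in its tier. With $l=0$, the lemma shows that the towers with a given single reading $d$ are either all odd or all not odd. In the first case call $d$ odd.

We show that $\varphi(d)$ is odd whenever $d$ is odd and $\varphi(d)$ is defined. Let the two words differ at position $l$. Take $K_l=\{0,1\}$, and let the tiers below it, read downwards, be $\{3\},\{1\},\{3\},\dots$. In $K_l$, give $0$ the symbol $d_l$ and give $1$ the symbol $\varphi(d)_l$. Every other tier carries the symbol common to both words. Complete the tower in two ways:
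$$\{2\},\{0\},\{2\},\dots\qquad\text{or}\qquad\{-1\},\{1\},\{-1\},\dots$$
Both towers are legal, and by Lemma 5.7 they are joined by moves through legal towers. In the first, deleting $1$ from $K_l$ is a move, and leaves the single reading $d$. In the second, deleting $0$ from $K_l$ is a move, and leaves the single reading $\varphi(d)$. Hence $\varphi(d)$ is odd.

By the second test, every word of $\mathrm{Init}$ is odd. Since $M$ halts, some word of $\mathrm{Halt}$ is odd. This contradicts the third test. ∎

*Proof of Theorem 1.1(2).* By Proposition 3.3, $H$ has a double overlap or a long hole. Apply Proposition 5.5 or Proposition 5.9, followed by Proposition 5.4. ∎

## 6 Applying the Classification

We now read off the border in terms of the number of processes, and then for binary communication.

**Corollary 6.1 (Four against five).** *HHP bisimilarity is decidable between a network with at most four processes and an arbitrary network. It is undecidable between networks with five processes.*

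*Proof.* A tangle contains an overlapping pair, and hence a channel $e$ with at least two processes. An overlapping pair in $I(e)$ needs three further processes. So there is no tangle on four processes, and the first statement follows from Theorem 1.1(1). The second follows from Theorem 1.1(2) and Example 3.2. ∎

When all channels have at most two processes, the two-element channels are the edges of the *communication graph*.

**Corollary 6.2 (Binary communication).** *For a connected communication graph, HHP bisimilarity is decidable iff none of the following occurs as a subgraph, induced or not:*

1. *two vertex-disjoint paths with three vertices each;*
2. *a cycle of length five;*
3. *the complete bipartite graph $K_{2,3}$.*

*Proof.* The first pattern is precisely a double overlap. The edges of the other two form long holes of lengths five and six. By Theorem 1.1 and Proposition 3.3, it remains to find one of these two in any long hole $(v_i)$.

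The $v_i$ are distinct, because they have different neighbours in the hole. Each overlaps another, so each has two elements. If $m=5$, their intersection graph is a $5$-cycle, so they are the edges of a pentagon.

Let $m\ge6$ and $v_0=\{x,y\}$. The edges $v_2$, $v_3$ and $v_4$ meet $v_0$, and $v_3$ is disjoint from the other two. So we may write $v_2=\{x,z\}$, $v_3=\{y,t\}$ and $v_4=\{x,w\}$, with five distinct processes. The edge $v_1$ is disjoint from $v_0$ and meets $v_3$ and $v_4$, so $v_1=\{t,w\}$. The edge $v_5$ is disjoint from $v_4$ and meets $v_1$ and $v_2$, so $v_5=\{t,z\}$. These six edges form $K_{2,3}$, with sides $\{x,t\}$ and $\{y,z,w\}$. ∎

These two corollaries give all entries of the table in the introduction.

**Remark 6.3 (CCS).** Consider a term $(P_1\mid\cdots\mid P_n)\setminus L$ whose components are finite-state and sequential. It is a network: unrestricted prefixes give local actions, and complementary prefixes in different components give binary $\tau$-actions. Conversely, over a communication graph, the networks of Proposition 5.4 have this form once each binary action receives its own restricted name. Both corollaries therefore apply to such terms under forward-reverse bisimilarity.

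**Remark 6.4 (Transitive independence).** Suppose that independence of distinct actions is transitive in a network. Let $H$ consist of the domains of its actions and the singletons. If $e$ is the domain of an action, then the other domains in $I(e)$ are pairwise disjoint, so $I(e)$ is laminar. Since a tangle contains a non-singleton channel, $H$ has no tangle. Theorem 1.1(1) thus includes the decidability result for transitive independence [8, 11], and needs that hypothesis on only one of the two systems.

## 7 Conclusion

### Scope of the Classification

For connected architectures, the decidability of HHP bisimilarity depends only on how the channels overlap and which of them are independent. Without a tangle, the bisimulation can be represented by a finite automaton, although the observer may backtrack arbitrarily far. This places no restriction on labels, non-determinism or auto-concurrency, and none at all on the second finite-state system. With a tangle, undoing alone gives access to enough of the history to simulate a Turing machine.

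Connectedness is used only to collect the final state in Proposition 5.4. We have not settled the disconnected architectures whose only tangles span several components.

### Further Directions

The elementary bound from Section 4 is a tower of exponentials whose height depends on the architecture. We do not know the exact complexity, even for two processes. Lemma 4.8 depends on the symmetry of $\approx$, so the border for hereditary *simulation* is a separate question. Finally, Lemma 4.6 uses little beyond the commutation of independent events. Recasting it for the pre-reversible systems studied in [1] might give decision procedures for reversible calculi that create processes dynamically.
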